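\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{dei}{Definition}
\newtheorem*{Rq}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Deformations of representations of prop(erad)s]{A short proof of the deformation theorem for representations of prop(erad)s and for bialgebras}
\author{Claude}
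\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two parts of the deformation theorem of Merkulov and Vallette. The $L_\infty$-algebra whose Maurer--Cartan elements are the morphisms out of a quasi-free prop(erad) is obtained, with all its twistings, from one tautological morphism. For associative bialgebras, we identify its differential with the Gerstenhaber--Schack differential by comparing two minimal resolutions of one module. No formula for the differential of the minimal model is needed. The existence of this model and the list of its generators come out of the argument.
\end{abstract}

\maketitle

\section*{Introduction}

Deformations of a representation of a prop(erad) are governed by an $L_\infty$-algebra. The theorem of Merkulov and Vallette \cite{MV} which makes this precise has a general part and a concrete part. The general part \cite[\S\S 7.4, 8.2]{MV} starts from a quasi-free prop(erad) $(\F(V),\p)$ and a dg prop(erad) $\Q$. It says that $s^{-1}\Hom^\Sy(V,\Q)$ is a filtered $L_\infty$-algebra, that its Maurer--Cartan elements are the dg morphisms $\F(V)\to\Q$, and that twisting by such a morphism gives its deformation complex. The concrete part \cite[\S 9.3]{MV} concerns the properad $\B$ of associative bialgebras. It says that, for any minimal model of $\B$ and any representation $\B\to\Q$, this complex is the Gerstenhaber--Schack complex. Here minimal models of $\B$ are graded by paths, which is a standing assumption of \cite[\S 9.3]{MV}. We prove both parts, as Theorems~\ref{general} and~\ref{GS}.

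\medskip

For the general part, we map $\F(V)$ tautologically to the prop(erad) of $\Q$-valued functions on a symmetric coalgebra. Exactly one coderivation makes this map commute with the differentials, and its square vanishes because $\p^2=0$.

\medskip

The concrete part is the harder one. The deformation complex depends only on the linearization $L$ of the model, which is a complex of free infinitesimal $\B$-bimodules. The Gerstenhaber--Schack formulas define a second such complex $G$. We show that $L$ and $G$ are minimal resolutions of the same module, so that they are isomorphic. The exactness of $L$ comes from the cellular cochain complex of a graph. The exactness of $G$ comes from the acyclicity of a simplex.

The proof in \cite{MV} obtains the generators of the model from Koszul duality and homotopy transfer. It then uses the explicit quadratic part of the differential, computes the homology of an auxiliary quotient properad for two differentials, and corrects a lifting term by term. None of these steps occurs below. Beyond elementary homological algebra, we use two facts about bialgebras without proof: the standard basis of $\B$ (Fact~\ref{basis}) and the identities which make the Gerstenhaber--Schack cochains a bicomplex.

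\medskip

Several ideas are borrowed. The brackets of Theorem~\ref{general} are those of \cite{MV} and of Markl \cite{Markl10}, and go back to van der Laan \cite{vdL} for operads. Our argument for them recasts the homological vector field of \cite[\S 7.4]{MV} by means of convolution in the style of Sweedler, which makes homotopy properads and dg schemes unnecessary. The path grading and the contraction of edges in \S\ref{thin} are due to Kontsevich and were developed by Markl and Voronov \cite{MaVo}. They, and Markl \cite{Markl06}, build a model by perturbing an explicit differential; we apply the contraction to a model whose differential is unknown. The closest earlier work is \cite[Appendix~B]{Markl10}, where Markl sketches how to recognize the Gerstenhaber--Schack differential by adjoining a derivation to the prop. Doubek \cite{Doubek} turned that sketch into a comparison of module resolutions for non-symmetric operads. We follow this strategy. Our contribution lies in the short proofs of exactness for the properad $\B$ (Propositions~\ref{Lexact} and~\ref{Gexact}), which use no prior knowledge of the generators of the model.

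\medskip

Conventions are fixed in \S 1, and the general part is proved in \S 2. In \S 3 we study path graded models of $\B$. The two resolutions are constructed in \S 4 and compared in \S 5. Section numbers of \cite{MV} refer to its arXiv version. The ground field $\KK$ has characteristic zero.

\section{Conventions}

\subsection{Graphs and prop(erad)s}
Differentials have degree $-1$, and the Koszul sign rule is in force. The component $\Q(m,n)$ of an $\Sy$-bimodule consists of operations with $m$ outputs and $n$ inputs. Graphs are directed, have no directed cycles, and have numbered input and output legs. For properads they are connected. Legs count as edges, and the other edges are called internal. The genus of a graph is its first Betti number, and a corolla is a graph with one vertex and no internal edge.

The free prop(erad) $\F(V)$ is spanned by graphs with vertices decorated by $V$. A \emph{quasi-free} prop(erad) is a dg prop(erad) $(\F(V),\p)$ in which every graph occurring in $\p V$ has at least one vertex. In the language of \cite{MV}, $sV$ is then a homotopy coprop(erad).

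\subsection{$L_\infty$-algebras}
Let $S(\g)=\bigoplus_{k\ge0}S^k(\g)$ be the symmetric coalgebra on a graded space $\g$, with counit $\varepsilon$ and projection $\pr:S(\g)\to\g$. A coderivation $D$ satisfies $\varepsilon D=0$. It is determined by the components $\ell_k:S^k(\g)\to\g$ of $\pr\circ D$, which are arbitrary. An \emph{$L_\infty$-structure on $s^{-1}\g$} is a coderivation of degree $-1$ with $D^2=0$ and $\ell_0=0$. As in \cite[\S 7.3]{MV}, it is \emph{filtered} if $\g$ has a decreasing Hausdorff filtration $F^i\g$ such that $\ell_k$ takes values in $F^k\g$ for all large $k$. A \emph{Maurer--Cartan element} is an $\alpha\in\g$ of degree $0$ with $\sum_k\frac1{k!}\ell_k(\alpha,\dots,\alpha)=0$. The operations \emph{twisted} by $\alpha$ are $\sum_j\frac1{j!}\ell_{j+k}(\alpha,\dots,\alpha,-,\dots,-)$, with $j$ copies of $\alpha$.

\section{The $L_\infty$-algebra of morphisms of prop(erad)s}

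Let $(\F(V),\p)$ be a quasi-free prop(erad), let $(\Q,d_\Q)$ be any dg prop(erad), and let $\g=\Hom^\Sy(V,\Q)$ be the graded space of equivariant maps. For $\alpha\in\g$ of degree $0$ and $f_1,\dots,f_k\in\g$, define
\[
\la f_1,\dots,f_k\ra_\alpha:\F(V)\longrightarrow\Q
\]
as follows. Apply $f_1,\dots,f_k$ at $k$ distinct vertices of a decorated graph and $\alpha$ at all the others, compose in $\Q$, and sum over the choices of these vertices. For $k=0$ this is the morphism $\hat\alpha$ of graded prop(erad)s which extends $\alpha$. For $k=1$ it is the derivation along $\hat\alpha$ which extends $f_1$. Define elements of $\g$ by restricting the following maps to $V$:
\begin{equation}\label{ell}
\begin{aligned}
\ell^\alpha_0&=d_\Q\alpha-\hat\alpha\,\p,\qquad\qquad
\ell^\alpha_1(f)=d_\Q f-(-1)^{|f|}\la f\ra_\alpha\,\p,\\
\ell^\alpha_k(f_1,\dots,f_k)&=-(-1)^{|f_1|+\dots+|f_k|}\la f_1,\dots,f_k\ra_\alpha\,\p\qquad(k\ge2).
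\end{aligned}
\end{equation}
We write $\ell_k$ for $\ell_k^0$.

\begin{thm}\label{general}
\begin{itemize}
\item[(i)] The operations $\ell_k$ make $s^{-1}\g$ an $L_\infty$-algebra.
\item[(ii)] It is filtered, and $\alpha\mapsto\hat\alpha$ is a bijection from its Maurer--Cartan elements to the dg morphisms $\F(V)\to\Q$.
\item[(iii)] If the graphs in $\p V$ have at most two vertices, it is a dg Lie algebra.
\item[(iv)] The operations twisted by a Maurer--Cartan element $\alpha$ are the $\ell_k^\alpha$. They form an $L_\infty$-structure on the complex of derivations along $\hat\alpha$. Its Maurer--Cartan elements are the $\beta$ such that $\alpha+\beta$ extends to a dg morphism.
\end{itemize}
\end{thm}

\begin{proof}
Fix any $\alpha$ of degree $0$. Let $D$ be the coderivation of $S=S(\g)$ with components $\ell_k^\alpha$, $k\ge0$. We show that $D^2=0$.

Since $S$ is cocommutative, the spaces $\Hom(S,\Q(m,n))$ form a prop(erad): to compose along a graph, distribute the argument among the vertices by the iterated coproduct, and compose the values in $\Q$. The formula $\nabla\varphi=d_\Q\varphi-(-1)^{|\varphi|}\varphi D$ defines a derivation of this prop(erad), and $\nabla^2\varphi=-\varphi D^2$.

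Put $\iota=\pr+\alpha\varepsilon:S\to\g$, and let $\tau:\F(V)\to\Hom(S,\Q)$ be the morphism given on generators by $\tau(v)(u)=(-1)^{|v||u|}\iota(u)(v)$. Let $u=f_1\cdots f_k$. Since $\iota$ kills products of length at least two, and $\iota D=\pr\, D$, we have
\begin{align*}
\tau(x)(u)&=(-1)^{|x||u|}\la f_1,\dots,f_k\ra_\alpha(x) &&\text{for }x\in\F(V),\\
(\nabla\tau(v))(u)&=(-1)^{|v||u|}\big(d_\Q(\iota(u)(v))-\ell_k^\alpha(f_1,\dots,f_k)(v)\big) &&\text{for }v\in V.
\end{align*}
So \eqref{ell} says exactly that $\nabla\tau=\tau\p$ on $V$. Both sides are derivations along $\tau$, hence they agree everywhere. Therefore $\tau(v)D^2=-\nabla^2\tau(v)=-\tau(\p^2v)=0$ for all $v$, that is, $\pr\,D^2=0$. As $D^2=\frac12[D,D]$ is a coderivation, it vanishes.

We have $\ell^0_0=0$, which proves (i). The element $\ell_k(f_1,\dots,f_k)(v)$, for $k\geq2$, involves only the part of $\p v$ with $k$ vertices. This proves (iii). It also shows that $\ell_k$ takes values in $F^k\g$ for $k\ge2$, where $F^0\g=\g$ and $F^i\g$ consists of the maps which kill every $v$ such that all graphs in $\p v$ have fewer than $i$ vertices. This filtration is Hausdorff and complete, since each $\p v$ is a finite sum. Finally, expanding at each vertex gives
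\[
\sum_{j\ge0}\frac1{j!}\,\ell_{j+k}(\alpha,\dots,\alpha,f_1,\dots,f_k)=\ell^\alpha_k(f_1,\dots,f_k),
\qquad
\sum_{k\ge0}\frac1{k!}\,\ell^\alpha_k(\beta,\dots,\beta)=\ell_0^{\alpha+\beta},
\]
and the sums are finite on each $v$. Now $\ell_0^\alpha=0$ if and only if $\hat\alpha$ commutes with the differentials, and $\ell_1^\alpha$ is the usual differential on derivations. Claims (ii) and (iv) follow.
\end{proof}

\section{Models of the properad of bialgebras}

From now on we work with properads. Unless stated otherwise, each vertex has an arity $(m,n)$ with $m,n\ge1$ and $m+n\ge3$.

\subsection{The path grading}
The properad $\B$ is generated by a product $\mu$ and a coproduct $\Delta$ without symmetries. The relations are associativity, coassociativity and $\Delta(xy)=\Delta(x)\Delta(y)$.

Call a graph \emph{normal} if each vertex either has a single output, which is a leg, or has a single input, which is a leg, and if the inputs and outputs of each vertex are ordered. Reading the vertices as iterated products and coproducts gives an element of $\B$.

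\begin{fact}[{\cite[Proposition 6.2]{EE}}]\label{basis}
The normal graphs form a basis of $\B$.
\end{fact}

The reference states this for the prop of bialgebras, whose connected part is $\B$.

The \emph{path matrix} of a graph has as its $(i,j)$ entry the number of directed paths from input $j$ to output $i$. We write $J$ for any matrix all of whose entries are $1$. A corolla has matrix $J$, and substituting a graph with matrix $J$ for a vertex does not change the path matrix. All the graphs in the relations of $\B$ have matrix $J$, so $\B$ is graded by path matrices. A subscript $M$ denotes the component with matrix $M$.

\begin{dei}
Let $\R=(\F(V),\p)$ be quasi-free, with $V$ in non-negative degrees and in the arities allowed above, and let $\pi:\R\to\B$ be a dg morphism. The pair $(\R,\pi)$ is \emph{path graded} if $\p$ and $\pi$ preserve path matrices. It is a \emph{minimal model} if, moreover, $\pi$ is a quasi-isomorphism and all graphs in $\p V$ have at least two vertices.
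\end{dei}

\begin{Rq}
This includes all the models considered in \cite[\S 9.3]{MV}. There $\pi$ sends the binary generators to $\mu$ and $\Delta$, and $\p$ is assumed to preserve the total number of paths. Such a $\p$ preserves the path matrix, because the $(i,j)$ entry can be recovered from the totals obtained by grafting a product on input $j$, a coproduct on output $i$, neither, or both. The further assumptions made there, on the generators and on the leading term of $\p$, will not be needed.
\end{Rq}

\begin{lem}\label{paths}
\begin{itemize}
\item[(a)] Only finitely many graphs have a given path matrix.
\item[(b)] In a graph of arity $(m,n)$ with matrix $J$, a vertex of arity $(m',n')$ satisfies $m'\le m$ and $n'\le n$. If both are equalities, the graph is a corolla.
\end{itemize}
\end{lem}

\begin{proof}
(a) Cross the vertices one at a time in an order compatible with the flow, and count the paths from the input legs to the current cut. This number grows by at least $m'-1$ at a vertex with $m'$ outputs, and it ends at the total number $P$ of paths. So $\sum(m'-1)\le P$, and symmetrically $\sum(n'-1)\le P$. Since $m'+n'\ge3$, this bounds the number of vertices and their arities.

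(b) Let $a$ be the number of paths from the input legs to the vertex $v$. They start at distinct legs, so $n'\le a\le n$. Symmetrically $m'\le m$. If equalities hold, each input of $v$ is reached by exactly one path, and all $mn$ paths of the graph go through $v$. Any other vertex $w$ then precedes or follows $v$; say it precedes $v$. It has only one input, hence at least two outputs, and both lead to $v$. This gives two paths from one leg to $v$, a contradiction.
\end{proof}

\subsection{Thin edges}\label{thin}
An internal edge is \emph{thin} if it is the only output of its source or the only input of its target. A graph is \emph{thin} if all its internal edges are thin, and \emph{reduced} if none is.

\begin{lem}\label{contract}
\begin{itemize}
\item[(a)] Contracting a thin edge gives a graph with the same genus and path matrix. It does not change which of the other edges are thin.
\item[(b)] A graph is thin if and only if it has genus $0$ and path matrix $J$.
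\end{itemize}
\end{lem}

\begin{proof}
(a) By symmetry, let $e:v\to w$ be the only output of $v$. It is the only directed path from $v$ to $w$, so the contraction creates no loop or directed cycle, and it preserves genus and paths. The new vertex has the outputs of $w$. Any other edge entering $v$ or $w$ has a target with at least two inputs, both before and after the contraction. So the thinness of the other edges is unchanged.

(b) By (a), a thin graph contracts to a corolla, so it has genus $0$ and matrix $J$. Conversely, let $e:v\to w$ be an edge of a tree which is not thin. Another output of $v$ leads to an output leg $i$, and another input of $w$ comes from an input leg $j$. A path from $j$ to $i$ would cross $e$ backwards, so the $(i,j)$ entry is $0$.
\end{proof}

By (a), every graph $\Gamma$ is obtained in a unique way by substituting thin graphs for the vertices of a reduced graph $\bar\Gamma$, and every such substitution has $\bar\Gamma$ as its reduced graph.

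Let $(\R,\pi)$ be path graded. The differential cannot lower the genus, so the graphs of genus at least $g$ span a subcomplex. This filtration is finite on each $\R_M$, by Lemma~\ref{paths}(a). Let $\R_J^+(m,n)\subset\R_J(m,n)$ be the part of positive genus, and put
\[
T(m,n)=\R_J(m,n)/\R_J^+(m,n).
\]
By (b), $T$ is spanned by the thin graphs, and the part of $\p$ which preserves the genus replaces a vertex by thin graphs. Hence we have an isomorphism of complexes
\begin{equation}\label{gr}
\gr\,\R=\bigoplus_{\bar\Gamma\ \mathrm{reduced}}\Big(\bigotimes_{v\in\bar\Gamma}T(v)\Big)_{\Aut\,\bar\Gamma},
\end{equation}
where $T(v)$ is the component of $T$ in the arity of $v$.

\begin{pro}\label{T}
Let $(\R,\pi)$ be path graded, and assume that $\pi:\R_J(m,n)\to\B_J(m,n)$ is a quasi-isomorphism for all $m,n$. Then:
\begin{itemize}
\item[(a)] $T(m,n)$ is acyclic if $m,n\ge2$, and otherwise has homology $\B_J(m,n)$, in degree $0$;
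\item[(b)] $\pi$ is a quasi-isomorphism.
\end{itemize}
\end{pro}

\begin{proof}
If $m=1$ or $n=1$, all graphs with matrix $J$ are thin by Lemma~\ref{paths}(b). So $T(m,n)=\R_J(m,n)$ and (a) holds. In this case $\B_J(m,n)$ has as a basis the orderings of the legs of a corolla.

Let $X$ be one of the complexes $\R_M$ or $\R_J^+(m,n)$, and suppose that (a) is known in the arities of all vertices occurring in $X$. Apply the K\"unneth formula to \eqref{gr}. Only those reduced graphs contribute in which each vertex has one input or one output. Once their vertices are ordered, these are exactly the normal graphs. So $H(\gr\,X)$, and hence $H(X)$, lies in degree $0$ and has a basis indexed by the normal graphs with the matrix and genus allowed in $X$. The map $\pi$ sends this basis to the corresponding normal graphs in $\B$.

Now let $m,n\ge2$ and argue by induction on $m+n$. By Lemma~\ref{paths}(b), the previous paragraph applies to $X=\R_J^+(m,n)$. A normal graph of arity $(m,n)$ is reduced and is not a corolla, so it is not thin. If its matrix is $J$, it therefore has positive genus. By Fact~\ref{basis}, $\R_J^+(m,n)\to\B_J(m,n)$ is a quasi-isomorphism. So is $\R_J(m,n)\to\B_J(m,n)$, and thus $T(m,n)$ is acyclic. This proves (a). Taking $X=\R_M$ gives (b).
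\end{proof}

\begin{cor}\label{exists}
The properad $\B$ has a path graded minimal model.
\end{cor}

\begin{proof}
We add generators by induction on $m+n\geq 3$. Let $\R'\to\B$ be the part already built. Let $V(m,n)$ be the homology of the mapping cone of $\R'_J(m,n)\to\B_J(m,n)$. An equivariant choice of representing cycles defines $\p$ and $\pi$ on $V(m,n)$, so that $\R'_J(m,n)\oplus V(m,n)\to\B_J(m,n)$ is a quasi-isomorphism. By Lemma~\ref{paths}(b), this direct sum is the component $\R_J(m,n)$ of the final properad. There is no corolla in $\R'_J(m,n)$, which gives minimality. Proposition~\ref{T}(b) finishes the proof.
\end{proof}

\section{Two resolutions of an infinitesimal bimodule}

In this section $(\R,\pi)$ is any path graded minimal model of $\B$.

\subsection{Marked graphs}
Let $W$ be a graded $\Sy$-bimodule in arities $m,n\ge1$; the arity $(1,1)$ is allowed here. Let $\R\la W\ra$ be spanned by the graphs with one \emph{marked} vertex decorated by $W$ and all other vertices decorated by $V$, with $\p$ acting on the unmarked vertices. Define $\B\la W\ra$ in the same way, with unmarked vertices $\mu$ and $\Delta$, modulo the relations of $\B$. These are the parts linear in $W$ of the coproducts of $\R$ and of $\B$ with $\F(W)$. Thus $\B\la W\ra$ is the free infinitesimal $\B$-bimodule on $W$; we simply say \emph{module}. A module map out of it is given by an equivariant map on $W$, extended by substitution at the marked vertex.

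To \emph{cut} a marked graph, delete the marked vertex, so that its inputs become new output legs and its outputs become new input legs. A marked graph is \emph{normal} if all components of the cut graph are normal.

\begin{lem}\label{cut}
The map $\pi:\R\la W\ra\to\B\la W\ra$ is a quasi-isomorphism. If $W$ is a free $\Sy$-bimodule, the normal graphs whose marked vertex is one of its generators form a basis of $\B\la W\ra$.
\end{lem}

\begin{proof}
Every $W$ is a direct summand of a free $\Sy$-bimodule, so we may assume that $W$ is free on one generator, of degree $0$. Cutting identifies marked graphs with the possibly disconnected graphs in which each component has a new leg and no path leads from a new input to a new output. These conditions depend only on the partition of the legs into components and on the path matrices of the components. So $\R\la W\ra$ is a direct sum of tensor products of complexes $\R_M$. By the K\"unneth formula and Fact~\ref{basis}, its homology lies in degree $0$ and has the stated basis. Since $H_0(\R)=\B$, this homology is $\B\la W\ra$.
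\end{proof}

\subsection{The linearization of the model}
Let $\Omega$ be the module of K\"ahler differentials of $\R$. It is the graded space $\R\la V\ra$, with $\p$ acting on all vertices; when $\p$ acts on the marked vertex, we sum over the ways to mark one of the new vertices. Applying $\pi$ to the unmarked vertices gives a quotient complex
\[
L=(\B\la V\ra,d_L).
\]
Thus $d_Lv$ is the sum of the markings of $\p v$, with $\pi$ applied to the unmarked vertices.

Let $I$ be the $\Sy$-bimodule $\KK$ in arity $(1,1)$ and degree $0$. Then $\R\la I\ra$ is spanned by graphs with one marked edge. For $x$ in $\R$ or in $\B$, let $e(x)$ be the sum of the markings of the input legs of $x$, minus the sum of the markings of its output legs. Define $\delta:\Omega\to\R\la I\ra$ by substituting $e(v)$ for the marked vertex $v$. Internal edges cancel in pairs, so
\begin{equation}\label{cancel}
\sum_{v\in x}\delta(x\text{ marked at }v)=e(x)
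\end{equation}
for every decorated graph $x$. Hence $\delta$ is a chain map. It induces the module map $\delta:L\to\B\la I\ra$ with $\delta v=e(\pi v)$.

\begin{pro}\label{Lexact}
The sequence $\cdots\to L_1\to L_0\xrightarrow{\ \delta\ }\B\la I\ra$ is exact.
\end{pro}

\begin{proof}
Over a fixed graph $\Gamma$, the map $\delta$ is the cellular coboundary $\KK^{\mathrm{vertices}}\to\KK^{\mathrm{edges}}$ of $\Gamma$ relative to the free ends of its legs. It is injective, because $\Gamma$ is connected and has a leg. So there is an exact sequence of complexes
\[
0\longrightarrow\Omega\xrightarrow{\ \delta\ }\R\la I\ra\longrightarrow N\longrightarrow0,
\]
where $N$ is spanned by decorated graphs $\Gamma$ together with a class in $H^1(\Gamma,\mathrm{ends})$.

Filter $N$ by the genus. The contraction $\Gamma\to\bar\Gamma$ collapses trees, so it identifies $H^1(\bar\Gamma,\mathrm{ends})$ with $H^1(\Gamma,\mathrm{ends})$; a marked edge of $\bar\Gamma$ goes to the same edge of $\Gamma$. The differential does not move a marked edge. So \eqref{gr} gives
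\[
\gr\,N=\bigoplus_{\bar\Gamma\ \mathrm{reduced}}\Big(H^1(\bar\Gamma,\mathrm{ends})\otimes\bigotimes_{v\in\bar\Gamma}T(v)\Big)_{\Aut\,\bar\Gamma},
\]
with the differential acting on the factors $T(v)$ only. By Proposition~\ref{T}(a), $N$ has homology only in degree $0$. The same holds for $\R\la I\ra$, by Lemma~\ref{cut}. The long exact sequence now shows that $H_i(\Omega)=0$ for $i>0$, and that $H_0(\Omega)\to\B\la I\ra$ is injective.

It remains to see that $\Omega\to L$ is a quasi-isomorphism. Filter both sides by the degree of the marked vertex. This filtration is finite in each degree, and the associated graded map is the map $\R\la V\ra\to\B\la V\ra$ of Lemma~\ref{cut}.
\end{proof}

\subsection{The Gerstenhaber--Schack resolution}
Let $f$ be an operation of arity $(m,n-1)$ and $g$ one of arity $(m-1,n)$. Their Gerstenhaber--Schack cofaces \cite{GS} have arity $(m,n)$. Their values on $x_1,\dots,x_n$ are
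\begin{align*}
h_0f&=\Delta^m(x_1)\cdot f(x_2,\dots,x_n), & v_0g&=x_1'\cdots x_n'\otimes g(x_1'',\dots,x_n''),\\
h_if&=f(x_1,\dots,x_ix_{i+1},\dots,x_n), & v_jg&=\Delta_j\, g(x_1,\dots,x_n),\\
h_nf&=f(x_1,\dots,x_{n-1})\cdot\Delta^m(x_n), & v_mg&=g(x_1',\dots,x_n')\otimes x_1''\cdots x_n'',
\end{align*}
for $0<i<n$ and $0<j<m$. Here $\Delta x=x'\otimes x''$, the map $\Delta^m$ is the iterated coproduct with $m$ outputs, $\Delta_j$ is $\Delta$ applied to the $j$th output, and the dot is the componentwise product. Each formula describes a connected graph with path matrix $J$, marked by $f$ or $g$. The $h_i$ and the $v_j$ each satisfy the cosimplicial identities, and the two families commute \cite{GS}. These identities follow from the three relations of $\B$ alone, so they hold for marked graphs.

Let $\Xi^+$ be the free $\Sy$-bimodule with one generator $\xi_{m,n}$ of degree $m+n-3$ in each arity $m,n\ge1$. By the above identities, the formula
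\begin{equation}\label{dG}
d_G\,\xi_{m,n}=\sum_{i=0}^n(-1)^ih_i\,\xi_{m,n-1}+(-1)^n\sum_{j=0}^m(-1)^jv_j\,\xi_{m-1,n},
\qquad \xi_{m,0}=\xi_{0,n}=0,
\end{equation}
defines a differential on $\B\la\Xi^+\ra$. The part of degree $-1$ is $\B\la I\ra$. The part of non-negative degree is $G=\B\la\Xi\ra$, where $\Xi$ is $\Xi^+$ without $\xi_{1,1}$.

\begin{pro}\label{Gexact}
The sequence $\cdots\to G_1\to G_0\to\B\la I\ra$ is exact.
\end{pro}

\begin{proof}
We use the basis of Lemma~\ref{cut}. In a normal graph marked by $\xi_{m,n}$, the $i$th input of the marked vertex is a product of $a_i\ge1$ edges, and its $j$th output is split by a coproduct into $b_j\ge1$ edges; the value $1$ means that there is no such vertex. Put $a=\sum a_i$ and $b=\sum b_j$. Absorb these products and coproducts into the marked vertex, which becomes $\xi_{b,a}$, and call the result the \emph{frame}. A basis element is the same as a frame together with compositions $(a_1,\dots,a_n)$ of $a$ and $(b_1,\dots,b_m)$ of $b$.

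The number $a$ counts the paths from the input legs to the marked vertex, and $b$ counts those from the marked vertex to the output legs. So both are unchanged by the relations of $\B$. The faces $h_0$ and $h_n$ lower $a$ and preserve $b$. The faces $v_0$ and $v_m$ lower $b$ and preserve $a$. Every other face keeps the frame and merges two adjacent parts of one composition.

Filter by $a+b$; this filtration is finite for each path matrix. Up to a shift, the associated graded complex is the sum over all frames of $C_a\otimes C_b$, where $C_a$ is spanned by the compositions of $a$ and its differential is the alternating sum of the mergers. A composition is a subset of the $a-1$ possible cut points. So $C_a$ is the augmented chain complex of a simplex with $a-1$ vertices, which is acyclic for $a\ge2$. Only the frames with $a=b=1$ contribute to homology, and they lie in degree $-1$.
\end{proof}

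\section{Deformation theory of associative bialgebras}

Let $\gamma:\B\to\Q$ be a morphism of dg properads. A \emph{Gerstenhaber--Schack cochain} is a family of elements $f_{m,n}\in\Q(m,n)$, for $m,n\ge1$ and $m+n\ge3$. These cochains form the graded space $\Hom^\Sy(\Xi,\Q)$, whose desuspension is $\prod s^{2-m-n}\Q(m,n)$. The element $(d_{GS}f)_{m,n}$ is the right hand side of \eqref{dG}, with $f$ in place of $\xi$, with $f_{1,1}=0$, and with $\mu$ and $\Delta$ acting through $\gamma$. The \emph{Gerstenhaber--Schack complex} of $\gamma$ has the total differential $d_\Q f-(-1)^{|f|}d_{GS}f$. When $\Q$ is the endomorphism properad of a bialgebra, it is the total complex of the bicomplex of \cite{GS} in these arities.

\begin{thm}\label{GS}
Let $(\R=\F(V),\pi)$ be any path graded minimal model of $\B$. There is an isomorphism of graded $\Sy$-bimodules $\Xi\cong V$ with the following property. For every dg properad $\Q$ and every representation $\gamma:\B\to\Q$, the differential twisted by $\alpha=\gamma\pi|_V$ is
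\[
\ell_1^\alpha(f)=d_\Q f-(-1)^{|f|}d_{GS}f .
\]
So the deformation complex of $\gamma$ is isomorphic to its Gerstenhaber--Schack complex.
\end{thm}

\begin{proof}
In $\B\la I\ra$ we have $d_G\,\xi_{1,2}=e(\mu)$ and $d_G\,\xi_{2,1}=e(\Delta)$. Let $Z$ be the submodule generated by these two elements, that is, the image of $G_0$. By the cancellation \eqref{cancel}, $Z$ contains $e(x)$ for every $x\in\B$, so it contains the image of $L_0$. Moreover $\mu,\Delta\in\pi(V)$, since $\R_J=V$ in the arities $(1,2)$ and $(2,1)$. Hence the image of $L_0$ is exactly $Z$. By Propositions~\ref{Lexact} and~\ref{Gexact}, both $L$ and $G$ are free resolutions of $Z$.

The usual comparison of resolutions gives chain maps of modules $\phi:G\to L$ and $\psi:L\to G$, and module homotopies from $\psi\phi$ and $\phi\psi$ to the identities. They are constructed by lifting generators, degree by degree. Since the characteristic is zero and all the given maps preserve path matrices, the lifts can be chosen equivariant and with matrix $J$.

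The graphs with at least one unmarked vertex span a submodule of $\B\la W\ra$, with quotient $W$. Module maps preserve these submodules. The differentials of $G$ and $L$ take values in them, by \eqref{dG} and by the minimality of $\R$. So $\phi$ and $\psi$ induce mutually inverse maps between $\Xi$ and $V$. In particular, $V(m,n)$ lies in degree $m+n-3$.

Now $\phi(\xi_{m,n})$ has degree $m+n-3$, so the marked vertex of each of its graphs has $m+n$ inputs and outputs in total. As the path matrix is $J$, Lemma~\ref{paths}(b) shows that these graphs are corollas. Thus $\phi$ restricts to an isomorphism $\Xi\to V$, and this isomorphism identifies $d_G$ with $d_L$.

Finally, for $f\in\Hom^\Sy(V,\Q)$, the element $\la f\ra_\alpha(\p v)$ is obtained from $d_Lv$ by applying $f$ at the marked vertex and $\gamma$ at the other vertices. For $v=\xi_{m,n}$ this is $(d_{GS}f)_{m,n}$. The claim follows from \eqref{ell}.
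\end{proof}

\begin{Rq}
The identification is made arity by arity, so the complexes are also isomorphic if the product over $(m,n)$ is replaced by the direct sum. The proof recovers Markl's description \cite{Markl06} of the generators of the minimal model.
\end{Rq}

Corollary~\ref{exists} and Theorems~\ref{general} and~\ref{GS} together give the following.

\begin{cor}
The Gerstenhaber--Schack complex of any representation $\gamma:\B\to\Q$ carries an $L_\infty$-structure which extends its differential. Its Maurer--Cartan elements are the $\beta$ such that $\gamma\pi|_V+\beta$ defines a dg morphism $\R\to\Q$, that is, the deformations of $\gamma$ as a homotopy bialgebra structure.
\end{cor}

\end{document}
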